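\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator*{\Res}{Res}

\title[Milne's sums of squares formulas]{Milne's sums of squares formulas, Laurent expansions, and triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Milne's formulas for $4n^2$ and $4n(n+1)$ squares with one residue computation and one product of matrices. The $k$-th power of a certain infinite product vanishes to order $k$, and its derivative is a linear combination of derivatives of a Lambert series. These two facts reduce Milne's Hankel matrices to triangular form, and the diagonal displays the power of the theta function together with the constant. No modular forms, continued fractions, or elliptic determinant identities are used. We also obtain the sum of determinants and Schur function forms of the formulas, and the two Kac--Wakimoto identities for triangular numbers.
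\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short, elementary proof of Milne's \cite{Milne} formulas for sums of $4n^2$ and $4n(n+1)$ squares. Throughout, $0<|q|<1$, and
\[
\vartheta:=\vartheta_3(0,-q)=\sum_{j=-\infty}^{\infty}(-1)^jq^{j^2},
\qquad
\triangle(q):=\sum_{j=0}^{\infty}q^{j(j+1)/2}.
\]
The coefficient of $(-q)^N$ in $\vartheta^s$ counts the representations of $N$ as a sum of $s$ squares. The only facts about these series that we assume are Gauss's products \cite[Corollary 2.10]{Andrews}
\[
\vartheta=\prod_{r=1}^{\infty}\frac{1-q^r}{1+q^r},
\qquad
\triangle(q)=\prod_{r=1}^{\infty}\frac{1-q^{2r}}{1-q^{2r-1}}.
\tag{1.1}
\]

The formulas involve the Lambert series and constants
\[
U_s:=\sum_{m=1}^{\infty}(-1)^{m-1}\frac{m^sq^m}{1+q^m},\qquad
G_s:=\sum_{m=1}^{\infty}(-1)^{m}\frac{m^sq^m}{1-q^m},\qquad
c_i:=\frac{(2^{2i}-1)B_{2i}}{4i},
\]
where the Bernoulli numbers are defined by $t/(e^t-1)=\sum_{j\ge0}B_jt^j/j!$. Thus $c_1,c_2,c_3,c_4$ are $\frac18,-\frac1{16},\frac18,-\frac{17}{32}$. Jacobi's \cite{Jacobi} four and eight squares identities of 1829 read
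\[
\vartheta^4=1-8U_1,\qquad \vartheta^8=1+16G_3.
\tag{1.2}
\]
They are the first members of the following two families \cite[Theorems 5.3 and 5.5]{Milne}.

\begin{theorem}[Milne]
For $n=1,2,3,\dots$,
\begin{align}
\vartheta^{4n^2}&=\frac{(-1)^n\,2^{2n^2+n}}{1!\,2!\cdots(2n-1)!}\,
\det\bigl(U_{2r+2s-3}-c_{r+s-1}\bigr)_{1\le r,s\le n},
\tag{1.3}\\
\vartheta^{4n(n+1)}&=\frac{2^{2n^2+3n}}{1!\,2!\cdots(2n)!}\,
\det\bigl(G_{2r+2s-1}-c_{r+s}\bigr)_{1\le r,s\le n}.
\tag{1.4}
\end{align}
\end{theorem}

For $n=2$ these give the $16$ and $24$ squares formulas
\[
\vartheta^{16}=\frac13
\begin{vmatrix}16U_1-2&16U_3+1\\16U_3+1&16U_5-2\end{vmatrix},
\qquad
\vartheta^{24}=\frac19
\begin{vmatrix}16G_3+1&16G_5-2\\32G_5-4&32G_7+17\end{vmatrix}.
\]

Three approaches to Theorem 1.1 are in the literature. Milne combines the Fourier series and modular transformations of the Jacobi elliptic functions with continued fractions of Stieltjes and Rogers \cite{Rogers} and Heilermann's formula for Hankel determinants. In this way he also proved two identities for triangular numbers conjectured by Kac and Wakimoto \cite{KW}, which Zagier \cite{Zagier} proved independently. The second approach uses modular forms. Ono \cite{Ono} deduced formulas equivalent to Milne's from the triangular number identities by a modular transformation, and Long and Yang \cite{LY} gave another modular proof. Third, Rosengren \cite{R1,R2} obtained both the triangles and the squares formulas by specializing elliptic pfaffians, which he evaluated from determinants of Frobenius and Stickelberger. For a survey, see \cite{CK}.

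The simplest of these proofs are the modular ones. They still rest on the transformation theory of theta functions and Eisenstein series and on the structure of spaces of modular forms. The proof below needs only (1.1) and the residue theorem on an annulus. It treats both families at once, and it produces the constants along with the powers of $\vartheta$. It does not assume (1.2).

Several ingredients are old. Finding Laurent coefficients by moving a contour through a period is the textbook derivation of Jacobi's Fourier series \cite[Chapter XXII]{WW}. Jacobi \cite{Jacobi} already expressed the powers of $\operatorname{sn}$ through derivatives of $\operatorname{sn}$ and $\operatorname{sn}^2$, and these powers also drive Rogers' proof of the continued fractions. Their Fourier coefficients are studied in \cite{Kiper}, and related orthogonal polynomials in \cite{Carlitz}. Siegl and \v{S}tampach \cite{SS} represent polynomials of this kind by residues similar to our (2.4). The product (2.1) is the entry of one of Rosengren's pfaffians. Our contribution is to apply the residue computation to all powers of that product and to read Theorem 1.1 directly from the result.

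The paper is arranged in the following way. Section 2 contains the residue computation and Section 3 the matrix product. Section 4 puts them together to prove Theorem 1.1, and then gives its sum of determinants form. Section 5 derives the Schur function form. In Section 6 we apply the same argument to a second product to prove the Kac--Wakimoto identities. The further families in \cite{Milne}, for mixed products of theta functions and for $\chi$ determinants, are not treated here.

\section{Laurent expansions and Lambert series}

In this section we expand the powers of
\[
f(x):=\frac{1-x}{1+x}\prod_{r=1}^{\infty}
\frac{(1-q^rx)(1-q^r/x)}{(1+q^rx)(1+q^r/x)}.
\tag{2.1}
\]
This function is meromorphic for $x\ne0$, with poles only at the points $-q^j$, $j\in\mathbb Z$. It satisfies
\[
f(1/x)=-f(x),\qquad f(-x)=1/f(x),\qquad f(qx)=-f(x).
\tag{2.2}
\]
The first two relations are evident. For the third, all but two factors cancel in $f(qx)/f(x)$, leaving $\frac{1+x}{1-x}\cdot\frac{1-1/x}{1+1/x}=-1$. Hence $F(t):=f(e^t)$ is odd, and by (1.1),
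\[
F(t)=\alpha t+O(t^3),\qquad \alpha=-\tfrac12\vartheta^2\neq0.
\tag{2.3}
\]

For $k\ge1$, put
\[
P_k(m):=-\Res_{t=0}\ e^{-mt}F(t)^{-k}.
\tag{2.4}
\]
Since $F(t)^{-k}$ is $(\alpha t)^{-k}$ times an even power series with constant term $1$, this is a polynomial in $m$ of the form
\[
P_k(m)=\frac{(-\alpha)^{-k}}{(k-1)!}\,m^{k-1}
+\bigl(\text{a linear combination of } m^{k-3},m^{k-5},\dots\bigr).
\tag{2.5}
\]
For $\varepsilon=\pm1$, define
\[
W_\varepsilon(t):=-\frac{e^t}{(1+e^t)^2}
+\sum_{m=1}^{\infty}(-1)^m\frac{\varepsilon\, mq^m}{1-\varepsilon q^m}\,(e^{mt}+e^{-mt}).
\tag{2.6}
\]
The series converges locally uniformly in the strip $|\operatorname{Re}t|<\log(1/|q|)$. We write $\partial=d/dt$.

\begin{lemma}
Let $k\ge1$ and $\varepsilon=(-1)^k$. Then, near $t=0$,
\[
\partial (F^k)=P_k(\partial)\,W_\varepsilon .
\]
\end{lemma}

\begin{proof}
Let $f(x)^k=\sum_{m\in\mathbb Z}a_mx^m$ in the annulus $|q|<|x|<1$. Because $f(x)^k=\varepsilon f(qx)^k$, the coefficient of $x^m$ in the next annulus $1<|x|<1/|q|$ is $\varepsilon q^ma_m$. The only pole between the two annuli is $x=-1$. Apply the residue theorem, substitute $x=-e^t$, and use $f(-e^t)=1/F(t)$:
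\[
(\varepsilon q^m-1)\,a_m=\Res_{x=-1}\ \frac{f(x)^k}{x^{m+1}}=-(-1)^mP_k(m).
\]
This determines $a_m$ for $m\ne0$. Hence, for $\log|q|<\operatorname{Re}t<0$,
\[
\partial(F^k)=\sum_{m\ne0}m\,a_me^{mt}
=P_k(\partial)\sum_{m\ne0}\frac{(-1)^m m}{1-\varepsilon q^m}\,e^{mt}.
\]
The last sum is $W_\varepsilon(t)$, since $\sum_{m\ge1}(-1)^mme^{mt}=-e^t/(1+e^t)^2$ and, for $m\ge1$,
\[
\frac{m}{1-\varepsilon q^m}-m=\frac{\varepsilon\, mq^m}{1-\varepsilon q^m}=\frac{-m}{1-\varepsilon q^{-m}}.
\]
Both $\partial(F^k)$ and $P_k(\partial)W_\varepsilon$ are meromorphic in the strip $|\operatorname{Re}t|<\log(1/|q|)$, so they agree throughout it.
\end{proof}

The first term of (2.6) is the derivative of
\[
\frac1{1+e^t}=\frac1{e^t-1}-\frac2{e^{2t}-1}
=\frac12-\sum_{i=1}^{\infty}2c_i\frac{t^{2i-1}}{(2i-1)!}.
\]
Termwise differentiation of (2.6) therefore gives, for $i\ge1$,
\[
W_{-1}^{(2i-2)}(0)=2(U_{2i-1}-c_i),\qquad
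W_{+1}^{(2i-2)}(0)=2(G_{2i-1}-c_i).
\tag{2.7}
\]

\section{A Hankel determinant evaluation}

In this section $F(t)=\alpha t+O(t^3)$ may be any odd function analytic at $0$ with $\alpha\ne0$. We define $P_k$ by (2.4), so that (2.5) still holds.

\begin{lemma}
Let $K$ be either $\{1,3,\dots,2n-1\}$ or $\{2,4,\dots,2n\}$. Suppose that $W$ is analytic at $0$ and that $\partial(F^k)=P_k(\partial)W$ for all $k\in K$. Then
\[
\det\bigl(W^{(j+k-2)}(0)\bigr)_{j,k\in K}
=\prod_{k\in K}(k-1)!\,k!\,(-\alpha^2)^k .
\tag{3.1}
\]
\end{lemma}

\begin{proof}
By (2.5), we can write $P_k(m)=\sum_{l\in K}p_{lk}m^{l-1}$, where the matrix $(p_{lk})$ is triangular with $p_{kk}=(-\alpha)^{-k}/(k-1)!$. Differentiate the hypothesis $j-1$ times and set $t=0$:
\[
\sum_{l\in K}W^{(j+l-2)}(0)\,p_{lk}=(F^k)^{(j)}(0),\qquad j,k\in K.
\tag{3.2}
\]
Since $F^k=\alpha^kt^k+\cdots$, the right side is $0$ for $j<k$ and $k!\,\alpha^k$ for $j=k$. So it too is a triangular matrix. Taking determinants in (3.2) gives (3.1).
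\end{proof}

\begin{remark}
Equation (3.2) says that the $P_k$, for $k$ of a fixed parity, are orthogonal polynomials for the functional $P\mapsto (P(\partial)W)(0)$. Rosengren \cite[Section 3]{R2} deduced the norms of these polynomials from Milne's formulas. He observed that an independent evaluation of the norms would give a new proof of the formulas. Up to normalization, Lemmas 2.1 and 3.1 supply such an evaluation.
\end{remark}

\section{The determinant form of the identities}

In this section we prove Theorem 1.1 and then expand its determinants by rows.

\begin{proof}[Proof of Theorem 1.1]
By Lemma 2.1, we may apply Lemma 3.1 to $F(t)=f(e^t)$. By (2.3) we have $-\alpha^2=-\vartheta^4/4$.

First take $K=\{1,3,\dots,2n-1\}$, whose sum is $n^2$, and $W=W_{-1}$. With $j=2r-1$ and $k=2s-1$, equations (2.7) and (3.1) give
\[
2^n\det\bigl(U_{2r+2s-3}-c_{r+s-1}\bigr)
=1!\,2!\cdots(2n-1)!\;(-\vartheta^4/4)^{n^2}.
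\]
This is (1.3). Next take $K=\{2,4,\dots,2n\}$, whose sum is $n(n+1)$, and $W=W_{+1}$. With $j=2r$ and $k=2s$, they give
\[
2^n\det\bigl(G_{2r+2s-1}-c_{r+s}\bigr)
=1!\,2!\cdots(2n)!\;(-\vartheta^4/4)^{n(n+1)}.
\]
This is (1.4).
\end{proof}

To expand both families together, let $\delta\in\{0,1\}$ and $I_n=\{1,\dots,n\}$, and put
\[
L_i:=\begin{cases}U_{2i-1},&\delta=0,\\ G_{2i+1},&\delta=1,\end{cases}
\qquad
\kappa:=\frac{2^{2n^2+(2\delta+1)n}}{1!\,2!\cdots(2n-1+\delta)!}.
\]
For $S\subseteq I_n$, let $M_S$ be the $n\times n$ matrix whose $(r,s)$ entry is $L_{r+s-1}$ if $r\in S$, and $c_{r+s-1+\delta}$ if $r\notin S$. The cases $\delta=0$ and $\delta=1$ of the next theorem are Theorems 5.4 and 5.6 of \cite{Milne}.

\begin{theorem}[Milne]
For $n=1,2,3,\dots$ and $\delta\in\{0,1\}$,
\[
\vartheta^{4n(n+\delta)}=1+\kappa\sum_{p=1}^{n}(-1)^{\delta n+p}
\sum_{\substack{S\subseteq I_n\\|S|=p}}\det M_S .
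\tag{4.1}
\]
\end{theorem}

\begin{proof}
By Theorem 1.1 and linearity in the rows,
\[
\vartheta^{4n(n+\delta)}
=(-1)^{\delta n}\kappa\det\bigl(c_{r+s-1+\delta}-L_{r+s-1}\bigr)
=\kappa\sum_{S\subseteq I_n}(-1)^{\delta n+|S|}\det M_S .
\]
The term $S=\emptyset$ does not depend on $q$. As $q\to0$, every other term tends to $0$ and $\vartheta\to1$. So that term equals $1$.
\end{proof}

\section{The Schur function form of the identities}

In this section we turn (4.1) into a multiple power series. The route is Milne's, and it amounts to the Laplace and Cauchy--Binet formulas.

For a partition $\lambda$ with at most $p$ parts, the Schur function $s_\lambda$ is defined by
\[
\det\bigl(x_i^{\lambda_r+p-r}\bigr)_{1\le i,r\le p}
=s_\lambda(x_1,\dots,x_p)\prod_{1\le r<s\le p}(x_r-x_s).
\tag{5.1}
\]
Given subsets $S=\{\ell_1<\dots<\ell_p\}$ and $T=\{j_1<\dots<j_p\}$ of $I_n$, put
\[
\lambda_r:=\ell_{p-r+1}-\ell_1+r-p,\qquad \nu_r:=j_{p-r+1}-j_1+r-p,
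\]
and, for $\mathbf m=(m_1,\dots,m_p)$,
\begin{multline*}
\Phi_{S,T}(\mathbf m):=(m_1\cdots m_p)^{2\ell_1+2j_1-4}
\prod_{1\le r<s\le p}(m_r^2-m_s^2)^2\\
\times s_\lambda(m_1^2,\dots,m_p^2)\,s_\nu(m_1^2,\dots,m_p^2).
\end{multline*}

\begin{lemma}
Suppose that $L_i=\sum_{m\ge1}w_m m^{2i-2}$, with absolute convergence for every $i\ge1$. Then
\[
\det(L_{\ell+j-1})_{\ell\in S,\,j\in T}
=\sum_{m_1>\dots>m_p\ge1}w_{m_1}\cdots w_{m_p}\,\Phi_{S,T}(\mathbf m).
\]
\end{lemma}

\begin{proof}
We have $L_{\ell+j-1}=\sum_m m^{2\ell-2}\,w_m\,m^{2j-2}$. List both $S$ and $T$ in decreasing order, which does not change the determinant. By the Cauchy--Binet formula, it equals
\[
\sum_{m_1>\dots>m_p\ge1}w_{m_1}\cdots w_{m_p}\,
\det\bigl(m_i^{2\ell_{p-r+1}-2}\bigr)_{i,r}\,
\det\bigl(m_i^{2j_{p-r+1}-2}\bigr)_{i,r}.
\]
Remove the factors $m_i^{2\ell_1-2}$ and $m_i^{2j_1-2}$ from the $i$-th rows of the two determinants, and apply (5.1) with $x_i=m_i^2$.
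\end{proof}

Write $S^c$ for the complement of $S$ in $I_n$, and $\Sigma(S)$ for the sum of its elements $\ell_1+\dots+\ell_p$. An empty determinant equals $1$. The two cases of the next theorem are Theorems 7.1 and 7.2 of \cite{Milne}.

\begin{theorem}[Milne]
For $n=1,2,3,\dots$ and $\delta\in\{0,1\}$,
\begin{multline*}
\vartheta^{4n(n+\delta)}=1+\kappa\sum_{p=1}^n(-1)^{\delta n+p}
\sum_{\substack{y_1,\dots,y_p\ge1\\ m_1>\dots>m_p\ge1}}\
\prod_{i=1}^p(-1)^{m_i+(1-\delta)y_i}\,m_i^{2\delta+1}q^{m_iy_i}\\
\times\sum_{\substack{S,T\subseteq I_n\\|S|=|T|=p}}
(-1)^{\Sigma(S)+\Sigma(T)}
\det(c_{\ell+j-1+\delta})_{\ell\in S^c,\,j\in T^c}\;\Phi_{S,T}(\mathbf m).
\end{multline*}
\end{theorem}

\begin{proof}
Laplace expansion along the rows in $S$ gives
\[
\det M_S=\sum_{|T|=p}(-1)^{\Sigma(S)+\Sigma(T)}
\det(L_{\ell+j-1})_{\ell\in S,\,j\in T}\,
\det(c_{\ell+j-1+\delta})_{\ell\in S^c,\,j\in T^c}.
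\]
Expanding the denominators of $U_s$ and $G_s$ in geometric series shows that Lemma 5.1 applies with
\[
w_m=m^{2\delta+1}\sum_{y\ge1}(-1)^{m+(1-\delta)y}q^{my}.
\]
Now substitute into (4.1). All the series converge absolutely.
\end{proof}

\section{The Kac--Wakimoto identities}

In this section we replace $f$ by a product whose poles lie off the unit circle. The Lambert series that appear are
\[
C_s(q):=\sum_{\substack{m\ge1\\ m\text{ odd}}}\frac{m^sq^m}{1-q^{2m}},
\qquad
D_s(q):=\sum_{m\ge1}\frac{m^sq^m}{1-q^{2m}}.
\]
The following theorem consists of Corollaries 5.12 and 7.6 of \cite{Milne}. The multiple sums are the identities conjectured in \cite{KW}.

\begin{theorem}[Milne, Zagier]
For $n=1,2,3,\dots$,
\begin{align}
&4^{n(n-1)}\,1!\,2!\cdots(2n-1)!\;q^{n^2}\triangle(q^2)^{4n^2}
=\det\bigl(C_{2r+2s-3}(q)\bigr)_{1\le r,s\le n}\notag\\
&\qquad=\sum_{\substack{y_1,\dots,y_n\ge1\text{ odd}\\ m_1>\dots>m_n\ge1\text{ odd}}}\
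\prod_{i=1}^n m_iq^{m_iy_i}\prod_{1\le r<s\le n}(m_r^2-m_s^2)^2,
\tag{6.1}\\[4pt]
&2^{-n}\,1!\,2!\cdots(2n)!\;q^{n(n+1)/2}\triangle(q)^{4n(n+1)}
=\det\bigl(D_{2r+2s-1}(q)\bigr)_{1\le r,s\le n}\notag\\
&\qquad=\sum_{\substack{y_1,\dots,y_n\ge1\text{ odd}\\ m_1>\dots>m_n\ge1}}\
\prod_{i=1}^n m_i^3q^{m_iy_i}\prod_{1\le r<s\le n}(m_r^2-m_s^2)^2.
\tag{6.2}
\end{align}
\end{theorem}

\begin{proof}
Fix a square root of $-q$, and let
\[
g(x):=\sqrt{-q}\,(x^{-1}-x)\prod_{r=1}^{\infty}
\frac{(1-q^{4r}x^2)(1-q^{4r}x^{-2})}{(1-q^{4r-2}x^2)(1-q^{4r-2}x^{-2})}.
\]
Its poles are the points $\pm q^{2j-1}$, $j\in\mathbb Z$, and $g(-x)=g(1/x)=-g(x)$. Cancelling factors gives
\[
g(x)g(qx)=-x^{-2}\,\frac{1-x^2}{1-x^{-2}}=1,
\]
and so $g(q^2x)=g(x)$. The function $F(t):=g(e^t)$ is odd. By (1.1), its derivative $\alpha$ at $0$ satisfies $-\alpha^2=4q\triangle(q^2)^4$. Define $P_k$ from this $F$ by (2.4).

Let $g(x)^k=\sum_m b_mx^m$ for $|q|<|x|<1/|q|$. Then $b_m=0$ unless $m\equiv k\pmod 2$. In the annulus $|q|^3<|x|<|q|$, the coefficient of $x^m$ is $q^{-2m}b_m$. The poles between the two annuli are $\pm q$. When $m\equiv k\pmod 2$, the form $g(x)^kx^{-m-1}dx$ is invariant under $x\mapsto-x$, so its residues at these poles are equal. Substituting $x=qe^t$ and using $g(qe^t)=1/F(t)$, we get
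\[
(1-q^{-2m})\,b_m=2\Res_{x=q}\ \frac{g(x)^k}{x^{m+1}}=-2q^{-m}P_k(m).
\]
Hence $b_m=2q^mP_k(m)/(1-q^{2m})$ for nonzero $m\equiv k\pmod 2$. It follows that $\partial(F^k)=P_k(\partial)W$ near $t=0$, where
\[
W(t):=\sum_{\substack{m\ge1\\ m\equiv k\ (\mathrm{mod}\ 2)}}
\frac{2mq^m}{1-q^{2m}}\,(e^{mt}+e^{-mt})
\]
depends only on the parity of $k$.

For odd $k$ we have $W^{(2i-2)}(0)=4C_{2i-1}(q)$, and for even $k$ we have $W^{(2i-2)}(0)=2^{2i+1}D_{2i-1}(q^2)$. Lemma 3.1 now gives
\begin{align*}
4^n\det\bigl(C_{2r+2s-3}(q)\bigr)
&=1!\,2!\cdots(2n-1)!\;\bigl(4q\triangle(q^2)^4\bigr)^{n^2},\\
2^{2n^2+3n}\det\bigl(D_{2r+2s-1}(q^2)\bigr)
&=1!\,2!\cdots(2n)!\;\bigl(4q\triangle(q^2)^4\bigr)^{n(n+1)}.
\end{align*}
After $q^2$ is replaced by $q$ in the second line, these are the first equalities in (6.1) and (6.2).

The second equalities are the case $S=T=I_n$ of Lemma 5.1, in which $\lambda=\nu=0$. For (6.1), take $w_m=m\sum_{y\text{ odd}}q^{my}$ for odd $m$ and $w_m=0$ for even $m$. For (6.2), take $w_m=m^3\sum_{y\text{ odd}}q^{my}$.
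\end{proof}

The case $n=1$ of Theorem 6.1 gives Legendre's formulas for sums of four and eight triangular numbers.

\end{document}
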